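\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\mean}[1]{\left\langle#1\right\rangle}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\title{Nonlinear stability and unbounded hysteresis in the Kuramoto model with frequency-degree correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider phase oscillators whose natural frequencies equal their degrees, on annealed scale-free networks with any degree exponent $\gamma>2$. From an exact sum rule for the nonlinear dynamics we prove that the incoherent state is stable below an explicit coupling $J_{c2}$ and unstable above it. This coupling is finite only for $\gamma>5/2$. For $2<\gamma\le5/2$, incoherence is stable at every coupling, so the forward explosive transition is absent in the thermodynamic limit. We also count all steady synchronized states. For $\gamma>3$ there is exactly one above the threshold and none below it. For $2<\gamma<3$ they form a single curve with exactly one turning point. For every $2<\gamma<3$ we find a range of couplings in which incoherence and full locking are both nonlinearly stable. This range is unbounded precisely when $\gamma\le5/2$.
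\end{abstract}
\maketitle

\section{Introduction}

The Kuramoto model is the standard setting for studying how coupled oscillators acquire a common rhythm \cite{Kuramoto}. With all-to-all coupling and a symmetric unimodal frequency distribution, order appears continuously. A flat distribution gives a jump without hysteresis \cite{Pazo}. On a heterogeneous network the outcome also depends on how the frequencies are placed on the vertices. G\'omez-Garde\~nes et al.\ set each frequency equal to the vertex degree and observed an abrupt, hysteretic transition on scale-free networks \cite{Gomez}. This effect is now called explosive synchronization \cite{Rodrigues,DSouza}.

Coutinho, Goltsev, Dorogovtsev, and Mendes analyzed this model in the annealed network approximation \cite{Coutinho}. For degree exponent $\gamma$ they found a second-order transition at $\gamma>3$, a hybrid one at $\gamma=3$, and a first-order one at $2<\gamma<3$, with hysteresis between two couplings $J_{c1}$ and $J_{c2}$. They obtained this picture by expanding the steady-state equations around $\gamma=3$ and by solving them numerically. The stability of the solutions was not derived from the dynamics.

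Mean-field critical couplings were also calculated in Refs.~\cite{Peron,Pinto,Kundu}. In particular, Ref.~\cite{Pinto} fixes the collective frequency at the mean degree and predicts a finite threshold for every degree distribution. The case $\gamma=3$ was revisited in Ref.~\cite{Song}, and hysteresis on star graphs was explained in Refs.~\cite{Zou,Vlasov}. Reference~\cite{Xu} gives a local criterion for an explosive onset in symmetric populations. Nonlinear stability has been proved for the classical Kuramoto model with a sufficiently regular frequency density \cite{Chiba,Dietert,FGG,DFG}. Those theorems do not cover the present model, where the coupling of an oscillator is unbounded and the frequency density has a jump.

In this paper we treat the annealed model for all $\gamma>2$, without numerical input. We determine the stability threshold of incoherence under the full nonlinear dynamics and show that it is infinite for $\gamma\le5/2$. To our knowledge this second critical exponent has not been identified before. We then prove the classification proposed in Ref.~\cite{Coutinho}, give the exact number of steady states at each coupling, and establish bistability. Our main tool is the observation that the degree is the spectral parameter of a canonical system of differential equations. Sum rules for such systems are known in spectral theory \cite{Romanov,BD,DEY}. We derive the one we need and combine it with self-consistency.

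\section{General equations}
\label{general}

The model is
\begin{equation}
\dot\theta_j=q_j+J\sum_{l=1}^N a_{jl}\sin(\theta_l-\theta_j),
\end{equation}
where $a_{jl}$ is the adjacency matrix, $q_j$ is the degree of vertex $j$, and $J>0$. In the annealed approximation $a_{jl}$ is replaced by $q_jq_l/(N\bar q)$, where $\bar q$ is the mean degree. As in Ref.~\cite{Coutinho}, we take $N\to\infty$ and a continuous degree distribution $p(q)\propto q^{-\gamma}$. A rescaling of time makes the minimum degree equal to $1$. Put
\begin{equation}
s=\gamma-2,\qquad w(q)=qp(q)/\bar q=sq^{-s-1}\quad(q\ge1).
\end{equation}
Brackets $\mean{\cdot}$ denote the average over degrees with weight $w$ and over the initial phases. The dynamics becomes
\begin{equation}
\dot\theta=q\left[1+J\IM(Ze^{-i\theta})\right],\qquad Z(t)=\mean{e^{i\theta(t)}}.
\label{model}
\end{equation}
The order parameter is $r=|Z|$, and we write $\alpha=Jr$.

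A solution is a continuous function $Z(t)$ that is reproduced by Eq.~(\ref{model}). Any input with $|Z|\le1$ gives an output obeying
\begin{equation}
|Z(t+h)-Z(t)|\le\mean{\min\{2,(1+J)qh\}},
\label{modulus}
\end{equation}
and the right-hand side tends to zero with $h$. Solutions therefore exist for all times by the Schauder--Tychonoff theorem. Our statements apply to every solution, so uniqueness is not needed.

The incoherent state has uniformly distributed phases. A small perturbation $Z\propto e^{\lambda t}$ with $\RE\lambda>0$ requires
\begin{equation}
\frac J2\chi(\lambda)=1,\qquad \chi(\lambda)=\int_1^\infty\frac{qw(q)\,dq}{\lambda-iq}.
\label{disp}
\end{equation}
Write $\chi(ix+0)=U(x)+iV(x)$. For $x<1$ we have $U=0$ and $V>0$. For $x>1$,
\begin{equation}
U=\pi sx^{-s},\qquad V=sx^{-s}k(x),\qquad
k(x)=\mathrm{PV}\!\int_{1/x}^\infty\frac{t^{-s}\,dt}{t-1}.
\label{UV}
\end{equation}
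Since $k'(x)=-x^{s-1}/(x-1)$, the function $k$ decreases strictly from $k(1^+)=+\infty$. Its limit at infinity is $\pi\cot\pi s$ for $s<1$ and $-\infty$ for $s\ge1$. Thus $k$ has a zero $\Omega_c$ if and only if $s>1/2$, and this zero is unique. We define
\begin{equation}
J_{c2}=\begin{cases}2\Omega_c^{\,s}/(\pi s),&\gamma>5/2,\\ \infty,&2<\gamma\le5/2.\end{cases}
\label{Jc2}
\end{equation}
The onset conditions $V=0$ and $JU=2$ appear already in Ref.~\cite{Coutinho}. Here we see that they have no solution for $\gamma\le5/2$. From $k(x)\simeq\pi\cot\pi s+x^{s-1}/(1-s)$ at large $x$ we get
\begin{equation}
J_{c2}\simeq\frac{8}{\pi^3(\gamma-5/2)},\qquad\gamma\to5/2^+.
\end{equation}

Two further properties are proved in Appendix~\ref{appA}. First, for every finite $J_1$ with $0<J_1\le J_{c2}$ there is a $\tau\ge0$ such that
\begin{equation}
U(x)-\tau V(x)\le 2/J_1\quad\text{for all real }x\ne1.
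\label{line}
\end{equation}
Second,
\begin{equation}
\Omega_c^{\,s}>2\quad(1/2<s<1),\qquad \Omega_c^{\,s}<2\quad(s>1).
\label{two}
\end{equation}

\section{Stability of the incoherent state}
\label{incoherent}

Let $f_q$ be the initial phase density at degree $q$, relative to $d\theta/2\pi$. We measure the distance from incoherence by
\begin{equation}
\varepsilon^2=\int_1^\infty dq\,w(q)\int_0^{2\pi}\frac{d\theta}{2\pi}\,[f_q(\theta)-1]^2.
\end{equation}
No smoothness is assumed. The letter $K$ denotes constants independent of $\varepsilon$ and of time. For every $\gamma>2$ we prove the following.

\begin{enumerate}
\item[(I1)] Let $J<J_{c2}$ and $\delta>0$. If $\varepsilon$ is small enough, then $r(t)<\delta$ for all $t$, $\int_0^\infty r^2dt\le K\varepsilon^2$, and $r(t)\to0$.
\item[(I2)] Let $J>J_{c2}$. There is a $\delta_0>0$ such that $r$ reaches $\delta_0$ from some initial states with arbitrarily small $\varepsilon$.
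\item[(I3)] Let the initial state be arbitrary. Suppose that $Jr(t)\le\bar\alpha\le1$ for all large $t$ and that $2J<(1+\sqrt{1-\bar\alpha^2})J_{c2}$. Then $r(t)\to0$.
\end{enumerate}

For $\gamma\le5/2$, statement (I1) holds at every coupling. In this range (I3) says that each solution either desynchronizes or has $r>1/J$ at arbitrarily late times. This excludes weak synchronization of any kind, including periodic and chaotic states.

\emph{The associated linear system.} Fix $T$ and suppose that $\alpha(t)\le\bar\alpha\le1$ on $[0,T]$. The variable $\zeta=e^{i\theta}$ obeys
\begin{equation}
\dot\zeta=q\left[i\zeta+\tfrac J2(Z-\bar Z\zeta^2)\right].
\label{riccati}
\end{equation}
As is well known, this flow consists of M\"obius maps \cite{MMS}. The ratio $A/B$ solves Eq.~(\ref{riccati}) whenever
\begin{equation}
\dot A=\tfrac q2(iA+JZB),\qquad \dot B=\tfrac q2(J\bar ZA-iB).
\label{AB}
\end{equation}
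Take $A(0)=0$ and $B(0)=1$, and put $z_q=A/B$. We keep $Z(t)$ fixed and let $q$ be complex. Then $A$ and $B$ are entire functions of $q$. For $\IM q\ge0$,
\begin{equation}
\frac{d}{dt}(|B|^2-|A|^2)=\IM q\left[|A|^2+|B|^2-2J\IM(\bar ZA\bar B)\right]
\ge\IM q\,\sqrt{1-\alpha^2}\,(|B|^2-|A|^2).
\label{growth}
\end{equation}
The inequality follows from $(X-\alpha Y)^2\ge(1-\alpha^2)(X^2-Y^2)$ with $X=|A|^2+|B|^2$ and $Y=2|AB|$. Hence $|B|\ge1$ and $|z_q|<1$ in the closed upper half-plane. For real $q$ we have $|B|^2-|A|^2=1$.

\emph{The sum rule.} At time $T$ the function $\ln B$ is analytic in the closed upper half-plane and has nonnegative real part. Its Herglotz representation is
\begin{equation}
\ln B(q)=ib_0-ibq+\frac1{\pi i}\int_{-\infty}^\infty\ell(x)\left[\frac1{x-q}-\frac x{1+x^2}\right]dx,
\label{herglotz}
\end{equation}
where $b_0$ is real, $\ell(x)=\ln|B(x)|=-\frac12\ln(1-|z_x|^2)\ge0$, and $b=\lim_{y\to\infty}y^{-1}\ln|B(iy)|$. Equation~(\ref{growth}) gives $b\ge\frac12\int_0^T\sqrt{1-\alpha^2}\,dt$. This is one half of the Krein--de Branges formula \cite{Romanov}.

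On the other hand, Eq.~(\ref{AB}) gives
\begin{equation}
L(q)\equiv\ln B+\frac{iqT}2=\frac{Jq}2\int_0^T\bar Zz_q\,dt.
\end{equation}
Near $q=0$ we have $z_q=O(q)$, so $L=O(q^2)$ and $\ell(x)=O(x^2)$. Introduce the positive measure $d\mu=\ell(x)\,dx/(\pi x^2)$. It has a bounded density and a finite mass $\kappa$. Insert $1/(x-q)=1/x+q/x^2+q^2/[x^2(x-q)]$ into Eq.~(\ref{herglotz}) and use $L(0)=L'(0)=0$. The result is
\begin{equation}
\frac{L(q)}q=-iq\int\frac{d\mu(x)}{x-q},\qquad
\kappa=\frac T2-b\le\frac{J^2}{2(1+\sqrt{1-\bar\alpha^2})}\int_0^Tr^2dt.
\label{kappa}
\end{equation}

The function $L/q$ is bounded in the upper half-plane. We may therefore turn the contour of $\int_1^\infty wL\,dq/q$ onto the ray $\Sigma=\{1+iy:\ y\ge0\}$. The same rotation applies to Eq.~(\ref{disp}). The integral $\int_\Sigma|qw(q)\,dq/(x-q)|$ is bounded in $x$ apart from a logarithmic singularity at $x=1$. Fubini's theorem then yields
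\begin{equation}
\int_1^\infty w(q)\frac{L(q)}q\,dq=\int(U+iV)\,d\mu.
\label{fubini}
\end{equation}

For real $q$, the solution of Eq.~(\ref{AB}) with initial value $(\zeta_0,1)$ is $(A+\zeta_0\bar B,\,B+\zeta_0\bar A)$. An oscillator starting at $\zeta_0$ thus satisfies
\begin{equation}
\frac{Jq}2\int_0^T\bar Z\zeta\,dt=L(q)+\ln\left(1+\zeta_0\bar A/B\right).
\end{equation}
Divide by $q$, average, and use $\mean{\zeta}=Z$. We arrive at the exact relation
\begin{equation}
\frac J2\int_0^Tr^2dt=\int(U+iV)\,d\mu+\mathcal E,\qquad
\mathcal E=\mean{q^{-1}\ln\left(1+\zeta_0\bar A/B\right)}.
\label{sumrule}
\end{equation}
All the nonlinear dynamics enters the main term through the positive measure $\mu$. Subtract $\tau$ times the imaginary part of Eq.~(\ref{sumrule}) from its real part. Equations~(\ref{line}) and (\ref{kappa}) give
\begin{equation}
\frac J2\left[1-\frac{2J}{J_1(1+\sqrt{1-\bar\alpha^2})}\right]\int_0^Tr^2dt\le\RE\mathcal E-\tau\IM\mathcal E.
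\label{master}
\end{equation}

\emph{Proof of (I3).} Move the time origin so that $\alpha\le\bar\alpha$ for all $t\ge0$. Choose $J_1$ so that the square bracket in Eq.~(\ref{master}) is positive. Since $|\bar A/B|<1$, the right-hand side is at most $\ln2+\pi\tau/2$ for every $T$. Hence $\int_0^\infty r^2dt<\infty$. By Eq.~(\ref{modulus}), $r$ is uniformly continuous, so $r\to0$.

\emph{Proof of (I1).} Choose $J_1$ and $\bar\alpha>0$ so that the bracket is positive. We may assume $\delta\le\bar\alpha/J$. As a function of the initial phase, $\ln(1+\zeta_0\bar A/B)$ has zero mean and $L^2$ norm at most $\pi|z_q|/\sqrt6$. Using the Cauchy--Schwarz inequality, $|z_q|^2\le2\ell(q)$, and $w\le s$, we find
\begin{equation}
|\mathcal E|\le\frac{\pi\varepsilon}{\sqrt6}\mean{q^{-2}|z_q|^2}^{1/2}\le\frac{\pi\varepsilon}{\sqrt6}\,(2\pi s\kappa)^{1/2}.
\end{equation}
Equations~(\ref{kappa}) and (\ref{master}) now give $\int_0^Tr^2dt\le K\varepsilon^2$ as long as $r\le\delta$ on $[0,T]$.

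Let $\varepsilon<\delta/2$, so that $r(0)<\delta/2$. Choose $h>0$ for which the right-hand side of Eq.~(\ref{modulus}) is at most $\delta/2$. If $r$ first reached $\delta$ at time $T$, we would have $T\ge h$ and $r\ge\delta/2$ on $[T-h,T]$. Then $h\delta^2/4\le K\varepsilon^2$, which is false for small $\varepsilon$. So $r<\delta$ at all times, and the integral bound and the decay follow.

Statement (I2) is proved in Appendix~\ref{appB}.

\section{Synchronized states on scale-free networks}
\label{steady}

By a steady state we mean, as in Ref.~\cite{Coutinho}, a state with $Z=re^{i\Omega t}$ and constant $r>0$. Locked oscillators sit at their stable fixed points, and drifting ones have their invariant density. States that differ by a rotation are identified. Our results are as follows.

\begin{enumerate}
\item[(S1)] For $\gamma>3$ there is no steady state at $J\le J_{c2}$ and exactly one at each $J>J_{c2}$. It depends continuously on $J$, and near the threshold
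\begin{equation}
r^2\simeq\frac{8(J-J_{c2})}{gJ_{c2}^3},\qquad g=\frac{s\,\Omega_c}{\Omega_c-1}-2>0.
\label{g}
\end{equation}
\item[(S2)] For $2<\gamma<3$ there is a finite $J_{c1}>0$ such that the number of steady states is zero for $J<J_{c1}$, one at $J=J_{c1}$, two for $J_{c1}<J<J_{c2}$, and one for $J\ge J_{c2}$. The last range is empty when $\gamma\le5/2$. The two states merge at $J_{c1}$ with a square-root singularity. There the hubs are locked and the vertices of lowest degree drift.
\item[(S3)] For every $\gamma>2$, a fully locked state exists and is nonlinearly stable at each $J>J_L$, with $J_L$ defined below. For $2<\gamma<3$,
\begin{equation}
J_{c1}<J_L<\frac4{\pi(\gamma-2)}<J_{c2}.
\label{order}
\end{equation}
\end{enumerate}

By (I1) and (S3), the system is bistable throughout $J_L<J<J_{c2}$. The remaining case $\gamma=3$ is the hybrid transition at $J=4/\pi$ solved in Ref.~\cite{Coutinho}.

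\emph{The branch of solutions.} We use the variable $x=(q-\Omega)/(\alpha q)$, a rescaled ``virtual frequency'' \cite{Gao}. In the rotating frame, the mean of $e^{i\theta}$ at degree $q$ is $F(x)=C(x)+iS(x)$, where
\begin{equation}
F(x)=\begin{cases}\sqrt{1-x^2}+ix,&|x|\le1,\\ i\left(x-\operatorname{sgn}(x)\sqrt{x^2-1}\right),&|x|>1.\end{cases}
\end{equation}
Set $a=1/\alpha$, $c=(\Omega-1)/\alpha$, and $m=a+c$. Since $S$ has the sign of $x$, the condition $\mean S=0$ forces $c>0$. The variable $x$ then has density $\rho(x)=s(a-x)^{s-1}/m^s$ on $[-c,a)$. The hubs are locked when $a\le1$, and the vertices of lowest degree are locked when $c\le1$. With
\begin{equation}
W(a,c)=R+iI=\int_{-c}^a(a-x)^{s-1}F(x)\,dx,
\end{equation}
the self-consistency conditions read
\begin{equation}
I=0,\qquad r=\frac{sR}{m^s},\qquad\frac1J=ar\equiv\Phi.
\end{equation}

The integral $I$ is positive at $c=0$ and strictly decreasing in $c$. So each $a$ gives at most one solution $c(a)$, and counting steady states amounts to finding the shape of $\Phi(a)$. The function $c(a)$ is continuous. It is continuously differentiable for $a\ne1$ and analytic where $a\neq1$ and $c\ne1$. Primes on $c$, $m$, $R$, and $\Phi$ denote derivatives along this branch. Appendix~\ref{appC} establishes four facts.

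\begin{enumerate}
\item[(a)] For $s>1/2$ the branch covers all $a>0$. As $a\to\infty$, we have $\Omega\to\Omega_c$ and $J=J_{c2}[1+g\alpha^2/8+O(\alpha^4)]$. The expansion is analytic in $\alpha$, and $g$ has the sign of $s-1$.
\item[(b)] For $s\le1/2$ the branch covers an interval $0<a<a_*$ with $s<a_*\le1$, and $\Phi\to0$ as $a\to a_*$.
\item[(c)] The difference $c-a$ has the sign of $1-s$. Moreover, $c'\ge c/a$ when $a<1<c$, and $c'\le c/a$ when $c<1<a$.
\item[(d)] For $s>1$ and $a>1$ we have $c'>0$. For $1/2<s<1$ and $a>1$ we have $c'>-1$.
\end{enumerate}

\emph{Fully locked states.} If $a,c\le1$, the condition $I=0$ becomes $\mean x=0$, so $c=a/s$. Full locking therefore occurs exactly for $a\le a_L=\min(1,s)$. We define $J_L=1/\Phi(a_L)$. In this range $\Phi(0^+)=0$, and $x/a$ does not depend on $a$. Hence
\begin{equation}
\Phi'=\mean{\frac{d(xC)}{dx}}=\mean{\frac{1-2x^2}{C}},
\label{slope}
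\end{equation}
which decreases strictly with $a$. We show that it is still positive at $a_L$ when $s\neq1$.

For $s>1$, integration by parts gives $\Phi'(1^-)=\rho(-c)\,c\,C(c)+(s-1)\mean{xC/(1-x)}$. This is positive because $\mean x=0$ and $C/(1-x)$ is increasing. For $s<1$, subtract the derivative of $2(s-x)^sxC/[(1+s)(1-x)]$ from $(s-x)^{s-1}(1-2x^2)/C$. This leaves
\begin{equation}
\Phi'(s)=\frac{1-s}{1+s}\mean{\frac{1+x}{(1-x)C}}>0.
\label{edge}
\end{equation}
For $s=1$ we have $\Phi'=\sqrt{1-a^2}$. Thus $\Phi'>0$ on $(0,a_L)$ for all $s$.

\emph{An equation for the slope.} Define
\begin{equation}
P=a^2-1,\quad D=c^2-1,\quad n=\frac{R'}R,\quad v=\frac{s(1+c')}m,\quad E=\frac{\Phi'}\Phi=\frac1a+n-v.
\end{equation}
Appendix~\ref{appD} shows that, for $a\neq1$ and $c\ne1$,
\begin{equation}
PE'=\left[(2s-1)a-P(E+2v)\right]E+2\left[\frac{Pn}a-(s-1)\right]+\Gamma,
\label{ode}
\end{equation}
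where
\begin{equation}
\Gamma=\begin{cases}\dfrac{s\,(D-Pc'^2)}{m\sqrt D},&c>1,\\[10pt]
-\dfrac s{mc}\left[\dfrac1{rC(c)}-1\right](Pc'^2-D),&c<1.\end{cases}
\label{Gamma}
\end{equation}
For $c>1$ we also have
\begin{equation}
Pn-(s-1)a=(s+2)\bar x,\qquad\bar x=\mean{xC}/\mean C.
\label{xbar}
\end{equation}

\emph{Proof of (S1).} Let $s>1$ and $a>1$. By (a) and (d), $c$ passes through $1$ exactly once.

Where $c>1$, use $D-Pc'^2\le2\sqrt D(\sqrt D-\sqrt Pc')$. Since $c<a$, we also have $\sqrt D<\sqrt P\,c/a$. Therefore
\begin{equation}
\Gamma<2\sqrt P\,(s/a-v)=2\sqrt P\,[E+(s-1)/a-n].
\end{equation}
In this range $R=\int_{-1}^1(a-x)^{s-1}C\,dx$ is increasing, so $n>0$. The last two terms of Eq.~(\ref{ode}) then add up to less than
\begin{equation}
2\sqrt PE-2(1-\sqrt P/a)(\sqrt Pn+s-1)<2\sqrt PE.
\end{equation}
Where $c<1$, we have $\Gamma<0$. Fact (c) gives $v\le s/a$, that is, $n\le E+(s-1)/a$. The same two terms now add up to less than $2PE/a$.

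Thus $E'<\eta(a)E$ on $(1,\infty)$, except at one point, with $\eta$ locally bounded and $E$ continuous. It follows that $E\exp(-\int\eta\,da)$ is strictly decreasing. By (a) it is positive at large $a$, so it is positive everywhere. Together with the fully locked range, this shows that $\Phi$ increases strictly from $0$ to $1/J_{c2}$. Equation~(\ref{g}) follows from (a).

\emph{Proof of (S2).} Let $s<1$ and $a>s$, so that $c>\max(a,1)$. We first show that $\bar x>0$. For $x>0$, the difference $\rho(x)-\rho(-x)$ is positive on $(0,a)$ and negative on $(a,c)$. Since $xC=SC$ and $\mean S=0$,
\begin{equation}
\mean{xC}=\int_0^cS(x)\,[C(x)-C(a)]\,[\rho(x)-\rho(-x)]\,dx>0.
\end{equation}

Consider $a<1$. Here $P<0$ and $\Gamma>0$. By Eqs.~(\ref{ode}) and (\ref{xbar}), $E'<0$ at every zero of $E$. Since $E(s)>0$ by Eq.~(\ref{edge}), there is at most one zero. For $s\le1/2$ a zero exists by (b). For $s>1/2$, suppose that $E>0$ on $(s,1)$. As $v>0$ by (c), Eq.~(\ref{ode}) would give $E'\le-s\sqrt D/[m(1-a^2)]$. The integral of this bound diverges at $a=1$, a contradiction. So $E$ has exactly one zero $a_1$ with $s<a_1<1$, and it is simple.

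For $s>1/2$ it remains to consider $a>1$. By (a), $E<0$ at large $a$. If $E$ had zeros in this range, the largest would have $E'\le0$. Jensen's inequality and $\bar x>0$ give
\begin{equation}
n=(s-1)\frac{\mean{C/(a-x)}}{\mean C}\le\frac{s-1}{a-\bar x}<\frac{s-1}a.
\end{equation}
At a zero of $E$ this implies $v<s/a$, that is, $c'<c/a$. With (d) and $c>a$ we obtain $Pc'^2<Pc^2/a^2<D$. Hence $\Gamma>0$ and $E'>0$, a contradiction.

So $\Phi$ increases strictly from $0$ to a nondegenerate maximum $\Phi(a_1)\equiv1/J_{c1}$. It then decreases strictly to $1/J_{c2}$, which is zero for $s\le1/2$. At the maximum, $a_1<1<c(a_1)$ and $dr/da=-\Phi/a^2\ne0$. This proves (S2).

\emph{Proof of (S3).} Stability is proved in Appendix~\ref{appE}. Let $s<1$. The first inequality in Eq.~(\ref{order}) follows from $a_1>s$, and the last from Eq.~(\ref{two}).

At $a=s$, the density $\rho$ and the uniform density $1/2$ on $[-1,1]$ have the same mass and the same mean. Their difference $\rho-1/2$ is positive on an interval $(x_1,s)$ and negative outside it. The concave function $C$, minus its chord through $x_1$ and $s$, has the same signs. Integrating the product gives $r=\mean C>\pi/4$. Hence $J_L=1/(sr)<4/(\pi s)$.

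\section{Other degree distributions}

Stability at all couplings does not require an exact power law. Suppose that $p$ is supported on $q\ge1$, has a finite mean, and that $q^{5/2}p(q)$ is nondecreasing there. An example is $p\propto(q+q_1)^{-\gamma}$ with $q_1\ge0$ and $2<\gamma\le5/2$. Then $w$ is a positive superposition of the functions $q^{-3/2}\Theta(q-q_0)$ with $q_0\ge1$, where $\Theta$ is the step function. Each of them obeys Eq.~(\ref{fubini}), with $U\ge0$ and with $V$ positive and bounded away from zero on compact sets. Also, $2xw(x)\le\int_x^\infty w\,dq$, so $w$ and $U=\pi xw$ are bounded and $U\to0$ at infinity. Equation~(\ref{line}) therefore holds for every $J_1$. Statements (I1) and (I3) remain true with $J_{c2}=\infty$.

A maximum degree $Q$ restores a finite \emph{linear} threshold. For the truncated power law, the condition $V(\Omega)=0$ reads
\begin{equation}
k(\Omega)=\int_{Q/\Omega}^\infty\frac{t^{-s}\,dt}{t-1}.
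\end{equation}
It has one root in $(1,Q)$, and the threshold is $2(1-Q^{-s})\Omega^s/(\pi s)$. For $s<1/2$ and $Q\to\infty$, the ratio $Q/\Omega$ tends to the number $t_0>1$ defined by $\int_{t_0}^\infty t^{-s}dt/(t-1)=\pi\cot\pi s$. For $s=1/2$ the symmetry $t\to1/t$ gives $\Omega=\sqrt Q$. Thus
\begin{equation}
J_{c2}(Q)\simeq\frac2{\pi s}\left(\frac Q{t_0}\right)^{\gamma-2}\quad(\gamma<5/2),\qquad
J_{c2}(Q)=\frac4\pi\left(Q^{1/4}-Q^{-1/4}\right)\quad(\gamma=5/2).
\end{equation}
Our results are therefore compatible with a forward jump in finite networks with $\gamma\le5/2$. Within the annealed theory, the linear threshold for that jump diverges with the cutoff.

\section{Conclusions}

The annealed model has two critical degree exponents. At $\gamma=3$ the order of the transition changes, as found in Ref.~\cite{Coutinho}. We have proved the corresponding structure of the steady states for all $\gamma>2$. At $\gamma=5/2$ the upper end of the hysteresis region moves to infinity. For smaller $\gamma$, no coupling destabilizes incoherence, although a stable locked state exists for all $J>J_L$. The stability statements hold for the nonlinear equations and require no smoothness of the perturbation.

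All results concern the annealed continuum model. We have not proved them for quenched finite networks. We have also not determined the stability of the partially locked states. In particular, $J_{c1}$ is the exact threshold for the existence of a steady synchronized state, while bistability is proved for $J_L<J<J_{c2}$.

\appendix

\section{Properties of the response function}
\label{appA}

For $s\le1/2$, $V$ is positive everywhere. The set where $U>2/J_1$ is bounded, and on it $U$ is bounded and $V$ is bounded away from zero. Equation~(\ref{line}) follows for large $\tau$.

For $s>1/2$ and $x>1$, Eq.~(\ref{UV}) gives
\begin{equation}
\frac{dV}{dU}=\frac1\pi\left[k(x)+\frac{x^s}{s(x-1)}\right],\qquad
\frac d{dx}\frac{dV}{dU}=-\frac{x^s}{\pi s(x-1)^2}<0.
\end{equation}
Since $U$ decreases with $x$, $V$ is a convex function of $U$. It lies above its tangent at $x=\Omega_c$. This is Eq.~(\ref{line}) with $J_1=J_{c2}$ and $\tau=2(\Omega_c-1)/J_{c2}$. For $x<1$ the inequality is immediate.

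The substitution $u=t^{-s}$ gives $sk(x)=\mathrm{PV}\int_0^{x^s}du/(1-u^{1/s})$. Hence
\begin{equation}
s\,k(2^{1/s})=\int_0^1\left[\frac1{1-(1-y)^{1/s}}-\frac1{(1+y)^{1/s}-1}\right]dy.
\end{equation}
The integrand has the sign of $(1+y)^{1/s}+(1-y)^{1/s}-2$, which is the sign of $1-s$. As $k$ is decreasing, Eq.~(\ref{two}) follows.

\section{Instability above the threshold}
\label{appB}

Written as an integral over $\Sigma$, $\chi$ is continuous for $\RE\lambda\ge0$, except that it diverges at $\lambda=i$. It vanishes at infinity. Its boundary values meet the positive real axis only at $2/J_{c2}$. The number of roots of Eq.~(\ref{disp}) with $\RE\lambda>0$ is therefore finite and the same for all $J>J_{c2}$. Expansion at $i\Omega_c$ gives a root with
\begin{equation}
\RE\lambda\simeq\left(\frac2J-\frac2{J_{c2}}\right)\frac{V'}{U'^2+V'^2}>0
\end{equation}
just above $J_{c2}$, because $V'(\Omega_c)<0$. So this number is positive.

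We pass to the nonlinear problem by the usual bootstrap argument \cite{Guo}. Let $\lambda$ be a root with the largest real part $\nu$. The function $\phi(q)=Jq/[2(\lambda-iq)]$ is bounded and analytic for $\IM q\ge0$, and $\mean\phi=1$. Take for $f_q$ the Poisson kernel with mean $\epsilon\phi(q)$ \cite{OA}, so that $\varepsilon=O(\epsilon)$. The mean of $e^{i\theta}$ at degree $q$ is then the solution $\zeta_q$ of Eq.~(\ref{riccati}) with $\zeta_q(0)=\epsilon\phi(q)$. While $\alpha\le1$, Eq.~(\ref{growth}) shows that $\zeta_q$ is analytic with $|\zeta_q|<1$ for $\IM q\ge0$. Thus $Z=\int_\Sigma w\zeta_q\,dq$, where
\begin{equation}
\zeta_q(t)=\epsilon\phi e^{iqt}+\frac{Jq}2\int_0^te^{iq(t-t')}(Z-\bar Z\zeta_q^2)\,dt'.
\end{equation}

Suppose that $|Z|\le2\epsilon e^{\nu t}\le1/J$ on $[0,T]$. On $\Sigma$ we have $|e^{iqt}|=e^{-yt}$, and $|q|/(\nu+y)$ is bounded. Hence $|\zeta_q|\le K\epsilon e^{\nu t}$ there. The difference $Y=Z-\epsilon e^{\lambda t}$ then satisfies
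\begin{equation}
Y=G*Y+O(\epsilon^3e^{3\nu t}),\qquad G(t)=\frac J2\int_\Sigma qw\,e^{iqt}dq,
\end{equation}
where $*$ is convolution on $[0,t]$.

The Paley--Wiener theorem states that a kernel in $L^1(0,\infty)$ has an integrable resolvent if its Laplace transform differs from $1$ in the closed right half-plane \cite{GLS}. It applies to $e^{-3\nu t}G$, since the transform of $G$ is $J\chi/2$. So $|Y|\le K\epsilon^3e^{3\nu t}$. This is below $\epsilon e^{\nu t}/2$ until $\epsilon e^{\nu t}$ reaches a constant $2\delta_0\le1/(2J)$ independent of $\epsilon$. By continuity the assumed bound on $Z$ persists until that time, when $r\ge\delta_0$.

\section{Extent and limits of the branch}
\label{appC}

The integral $I(a,a)=\int_0^a[(a-x)^{s-1}-(a+x)^{s-1}]S\,dx$ has the sign of $1-s$. So does $c-a$. Next,
\begin{equation}
\frac I{a^{s+1}}=\int_{-c/a}^1(1-\xi)^{s-1}\frac{S(a\xi)}a\,d\xi.
\label{scaled}
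\end{equation}
The quantity $|S(a\xi)|/a$ is independent of $a$ for $|a\xi|<1$ and decreases with $a$ otherwise. At fixed $c/a$, the integral therefore increases with $a$ when $a<1<c$ and decreases when $c<1<a$. This proves (c).

A solution $c(a)$ exists exactly when $I(a,\infty)<0$. For $s\ge1$ this integral is $-\infty$. For $s<1$, use $\pi S(x)=\mathrm{PV}\int C(y)\,dy/(x-y)$ and Euler's integrals to get
\begin{equation}
\sin(\pi s)\,I(a,\infty)=\cos(\pi s)\int_{y<a}C(y)(a-y)^{s-1}dy-\int_{y>a}C(y)(y-a)^{s-1}dy.
\end{equation}
For $s>1/2$ this is negative for all $a$. For $s\le1/2$ it is nonnegative for $a\ge1$. It is negative for $a\le s$, where $c=a/s$ is a solution. By Eq.~(\ref{scaled}), $I(a,\infty)/a^{s+1}$ increases strictly on $(0,1]$, so it has one zero $a_*\in(s,1]$. As $a\to a_*$, $c\to\infty$ while $R$ stays bounded. This proves (b).

For $a,c>1$ the same representation of $S$ gives
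\begin{equation}
W=\int_{-1}^1C(y)(a-y)^{s-1}\left[1+\frac i\pi\,k\!\left(\frac m{a-y}\right)\right]dy.
\label{semi}
\end{equation}
With $t=1-\alpha y$, the steady-state equations become
\begin{equation}
\int C\,t^{s-1}k(\Omega/t)\,dy=0,\qquad \frac1J=s\Omega^{-s}\int C\,t^{s-1}dy.
\end{equation}
For $s>1/2$, the implicit function theorem gives an analytic solution near $(\alpha,\Omega)=(0,\Omega_c)$. It lies on the branch because $c(a)$ is unique. Using $\int C\,dy=\pi/2$, $\int y^2C\,dy=\pi/8$, and $xk''/k'=s-1-x/(x-1)$, we find
\begin{equation}
\frac\Omega{\Omega_c}=1+\frac{\alpha^2}8\left[s-3+\frac{\Omega_c}{\Omega_c-1}\right]+O(\alpha^4),\qquad
\frac J{J_{c2}}=1+\frac{g\alpha^2}8+O(\alpha^4).
\end{equation}
By Eq.~(\ref{two}), $\Omega_c>2$ for $s<1$, which gives $g<2(s-1)<0$. For $s>1$ we have $\Omega_c<2$ and $g>2(s-1)>0$. This proves (a).

For $s>1$, the condition $I=0$ gives
\begin{equation}
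\partial_aI=(s-1)\int_{-c}^a(a-x)^{s-1}S(x)\left[\frac1{a-x}-\frac1a\right]dx>0,
\end{equation}
so $c'>0$. For $1/2<s<1$ and $a>1$, Eq.~(\ref{semi}) turns $I=0$ into $\int C(y)\,\Psi(m/(a-y))\,dy=0$, where
\begin{equation}
\Psi(X)=X^{1-s}k(X)=\pi\cot(\pi s)X^{1-s}+\int_1^\infty\frac{t^{s-1}dt}{t-1/X}.
\end{equation}
Both terms have negative derivatives. Differentiating the condition along the branch gives $m'>0$. This proves (d).

\section{Equation for the slope of the branch}
\label{appD}

The function $F$ obeys $(x^2-1)\,dF/dx=xF-i$. Multiply by $(a-x)^{s-1}$ and integrate by parts. With $f=F(-c)$ and $M=\int_{-c}^a(a-x)^{s-1}xF\,dx$, we obtain
\begin{equation}
P\,\partial_aW=(s-1)aW+(s+2)M+m^{s-1}Df-im^s/s.
\label{first}
\end{equation}
The calculation is direct for $s>1$. For $a\ne1$ it extends to all $s>0$ by analyticity in $s$. The real part of Eq.~(\ref{first}) at $c>1$ is Eq.~(\ref{xbar}). Since $\partial_a(aW-M)=sW$, one more derivative gives
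\begin{equation}
P\,\partial_a^2W-(2s-1)a\,\partial_aW+(s^2-1)W=(s-1)m^{s-2}Df-im^{s-1}.
\end{equation}

Along the branch $W=R$. Using $\partial_cW=m^{s-1}f$ and $df/dc=(cf+i)/D$, we get
\begin{equation}
PR''-(2s-1)aR'+(s^2-1)R=m^{s-1}\left[f\Lambda+i\,\frac{Pc'^2-D}D\right],
\label{second}
\end{equation}
where
\begin{equation}
\Lambda=Pc''-(2s-1)ac'+\frac{Pcc'^2}D+\frac{s-1}m\left[D+P(2c'+c'^2)\right].
\end{equation}
The imaginary part of Eq.~(\ref{second}) vanishes, so $\Lambda=(Pc'^2-D)/[DS(c)]$. Its real part is $m^{s-1}C(c)\Lambda$. Direct differentiation, with $D-P=m(c-a)$, also gives
\begin{equation}
P(m^s)''-(2s-1)a(m^s)'+s^2m^s=sm^{s-1}\left[\Lambda-c\,\frac{Pc'^2-D}D\right]=sm^{s-1}[1-cS(c)]\Lambda.
\end{equation}
In terms of the logarithmic derivatives $n$ and $v$, these two equations read
\begin{align}
Pn'&=-Pn^2+(2s-1)an-(s^2-1)+sC(c)\Lambda/(mr),\\
Pv'&=-Pv^2+(2s-1)av-s^2+s[1-cS(c)]\Lambda/m.
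\end{align}
Subtract them and use $E=1/a+n-v$. This gives Eq.~(\ref{ode}) with $\Gamma=(s\Lambda/m)[C(c)/r-1+cS(c)]$. For $c>1$ we have $C(c)=0$ and $1-cS(c)=\sqrt D\,S(c)$. For $c<1$ we have $S(c)=c$ and $C(c)^2=-D$. These values give Eq.~(\ref{Gamma}).

\section{Stability of the fully locked state}
\label{appE}

Let $J>J_L$ and consider the state with $a<a_L$ and order parameter $r$. Its phases satisfy $\sin\theta^*=x$ and $\cos\theta^*=C\ge C_0>0$. Write $\theta=\Omega t+\theta^*+\varphi$. We show that if $\sup|\varphi(0)|$ is small, then $\sup|\varphi(t)|$ stays small and $Ze^{-i\Omega t}$ converges to a rotated copy of $r$.

Let a tilde mark a second, independently sampled oscillator, and put $\Delta=\tilde\theta^*-\theta^*$. Then $\dot\varphi/q$ is the average over that oscillator of $J[\sin(\Delta+\tilde\varphi-\varphi)-\sin\Delta]$. By antisymmetry $\mean{\varphi/q}$ is conserved, and a small rotation makes it zero. Symmetrization gives
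\begin{equation}
\frac d{dt}\mean{\varphi^2/q}=-2JH+O\!\left(\sup|\varphi|\operatorname{Var}\varphi\right),
\end{equation}
where
\begin{equation}
H=\tfrac12\mean{\mean{(\tilde\varphi-\varphi)^2\cos\Delta}}=r\mean{C\varphi^2}-\mean{C\varphi}^2-\mean{x\varphi}^2.
\end{equation}
This is the second variation familiar from the classical locked state \cite{MS}. It is unchanged by adding a constant to $\varphi$, so in estimating it we may take $\mean{C\varphi}=0$. The Cauchy--Schwarz inequality and Eq.~(\ref{slope}) give
\begin{equation}
H\ge\left(r-\mean{x^2/C}\right)\mean{C\varphi^2}\ge\Phi'C_0\operatorname{Var}\varphi,
\end{equation}
with $\Phi'>0$. Also, $\mean{\varphi/q}=0$ and $q\ge1$ imply $\mean{\varphi^2/q}\le\operatorname{Var}\varphi$. So for any small enough $\delta_1$, $\mean{\varphi^2/q}$ decays exponentially while $\sup|\varphi|\le\delta_1$.

Let $Y(t)=|Ze^{-i\Omega t}-r|$, which is continuous. Each oscillator obeys
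\begin{equation}
\left|\dot\varphi/q+\alpha[\sin(\theta^*+\varphi)-\sin\theta^*]\right|\le JY.
\end{equation}
Since $C\ge C_0$, there is a $\delta_2>0$ such that no $\varphi$ can leave $[-\delta_1,\delta_1]$ while $Y\le\delta_2$. During that time, for any $Q\ge1$,
\begin{equation}
Y\le\mean{|\varphi|}\le\delta_1Q^{-s}+\left(Q\mean{\varphi^2/q}\right)^{1/2}.
\end{equation}
Choose $Q$ large and then the initial perturbation small, so that the right-hand side is below $\delta_2/2$. Then $Y$ never reaches $\delta_2$, and $\sup|\varphi|\le\delta_1$ at all times. Letting $t\to\infty$ and then $Q\to\infty$ gives $Y\to0$.

\end{document}
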